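# A nearly optimal quantitative form of Gordon's duality conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zlatoš proved Gordon's conjecture on Pontryagin duality for hyperfinite abelian groups. He showed that it is equivalent to a stability theorem for characters of finite abelian groups, but his proof gives no bounds. We prove separation, approximation and stability theorems for characters of any locally compact abelian group. For a set with growth exponent $d$ their constant is $O(d\log^3d)$, and no constant $o(d\log d)$ is possible. This gives nearly optimal bounds in both of Zlatoš's finite theorems and proves his conjecture on the admissible defect. The main step shows that the word metric of such a set agrees, up to an additive error $O(d\log^3d)$, with the metric of a flat normed group of dimension $O(d\log^2d)$.

## 1. Introduction

Write $\mathbb T=\mathbb R/\mathbb Z$, and let $\|s\|$ be the distance from $s$ to $\mathbb Z$. Throughout, $G$ is a Hausdorff locally compact abelian group with Haar measure $|\cdot|$. A *character* is a continuous homomorphism $G\to\mathbb T$, and $kA$ is the $k$-fold sumset of $A$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

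A map $g:S\to\mathbb T$ is a *$\delta$-homomorphism* if $\|g(x+y)-g(x)-g(y)\|\le\delta$ whenever $x,y,x+y\in S$. We write $\operatorname{Bohr}_\alpha(A)$ for the set of characters $\gamma$ with $\|\gamma\|\le\alpha$ on $A$. For a set $\Gamma$ of characters, $\operatorname{Bohr}_\alpha(\Gamma)\subseteq G$ is defined dually.

### 1.1. Zlatoš's theorems

Gordon conjectured in 1991 that every character of a locally compact group modelled by a hyperfinite abelian group comes from an internal character (see [Go]). This is the first main theorem of Zlatoš [Z, Theorem 2.1.4]. He deduces it from his Triplet Duality Theorem [Z, Theorem 2.1.5]. He also shows that these two theorems have the following finite equivalents.

A *chain of type $(q_j)$* is a sequence of symmetric sets $0\in A_n\subseteq\dots\subseteq A_0$ in a finite abelian group, such that $A_j+A_j\subseteq A_{j-1}$ and $A_{j-1}$ is covered by at most $q_j$ translates of $A_j$. Fix $\alpha,\beta,\varepsilon\in(0,1/3)$, an integer $k\ge1$, and a sequence $(q_j)$. Our angles are those of [Z] divided by $2\pi$.

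* **(Z1)** [Z, Theorem 2.4.2]. There exist $m$, $n\ge k$ and $\delta>0$ with the following property. For every chain of type $(q_j)$, every $\delta$-homomorphism $g:mA_0\to\mathbb T$ with $\|g\|\le\alpha$ on $A_k$ is within $\varepsilon$ of a character on $A_0$.
* **(Z2)** [Z, Theorem 2.4.3]. There exists $n$ such that every chain of type $(q_j)$ satisfies $\operatorname{Bohr}_\beta(\operatorname{Bohr}_\alpha(A_n))\subseteq A_0$.

Both are obtained by ultraproducts, without bounds. In a remark following Theorem 2.4.2, Zlatoš conjectures that every $\delta<\min\{\varepsilon,\frac14,\frac13-\alpha\}$ is admissible in (Z1).

### 1.2. New results

For $d\ge2$, say that $A\subseteq G$ has *growth $d$* if it is a compact symmetric neighbourhood of $0$ and
$$|kA|\le k^d|A|\qquad(k\ge1).$$
Lemma 6 shows that this follows from a growth bound at a single scale.

**Theorem 1 (quantitative duality).** *Let $A\subseteq G$ have growth $d$, and let $m\ge1$ be an integer. The following hold with $L=Cd\log^3d$.*

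*(a) Separation. If $x\notin mA$, there is a character $\gamma$ with $\|\gamma(x)\|\ge1/3$ and $\sup_A\|\gamma\|\le L/m$.*

*(b) Approximation. Let $g:A\to\mathbb T$ be continuous and let $\eta>0$. Suppose that $\|g(a_1)+\dots+g(a_k)\|\le k\eta$ whenever $a_i\in A$ and $a_1+\dots+a_k=0$. Then there is a character $\gamma$ with $\sup_A\|g-\gamma\|\le L\eta$.*

*(c) Stability. If $g:mA\to\mathbb T$ is a continuous $\delta$-homomorphism with $0\le\delta<1/4$, there is a character $\gamma$ with*
$$\sup_A\|g-\gamma\|\le\delta+\frac{L(1+\delta\log m)}{m}.$$

*None of the three statements holds with $L=o(d\log d)$.*

The hypothesis of (b) is necessary for $g$ to be within $\eta$ of a character. The term $\delta$ in (c) is also necessary, as the constant map $g=\delta$ shows.

Theorem 1 comes from a structure theorem. For $x$ in the open subgroup $\langle A\rangle$, put $w(x)=\min\{k\ge0:x\in kA\}$. For a normed space $X$ and a discrete subgroup $\Lambda$, put $\|u+\Lambda\|_{X/\Lambda}=\operatorname{dist}_X(u,\Lambda)$.

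**Theorem 2 (flat model).** *Let $A$ have growth $d$. There are a normed space $X$ of dimension at most $Cd\log^2d$, a discrete subgroup $\Lambda\subseteq X$, and a continuous homomorphism $\pi:\langle A\rangle\to X/\Lambda$ such that*
$$\|\pi(x)\|_{X/\Lambda}\le w(x)\le\|\pi(x)\|_{X/\Lambda}+Cd\log^3d\qquad(x\in\langle A\rangle).$$

**Corollary 3.**

*(a) Statement (Z1) holds with $n=k$, with any $\delta<\min\{\varepsilon,1/4\}$, and with any*
$$m\ge CQ\log Q,\qquad Q=\frac{q_1\log^3(3q_1)}{\varepsilon-\delta}.$$
*The hypothesis on $A_k$ is not needed. In particular, Zlatoš's conjecture is true. Conversely, if $q_1\ge3$ and $\varepsilon\le1/100$, every admissible $m$ is at least $cq_1/\varepsilon$.*

*(b) If $q_j=q\ge16$ for all $j$, the least admissible $n$ in (Z2) satisfies*
$$\log_2\log q-1\le n\le\log_2\log q+4\log_2\log\log q+O_\alpha(1).$$

*(c) For an arbitrary sequence $(q_j)$, statement (Z2) holds with some $n\le7\log_2\log(16q_1q_2q_3)+O_\alpha(1)$.*

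Theorem 1(c) therefore implies Gordon's conjecture, and it is optimal up to logarithmic factors. We do not close the gap between $d\log d$ and $d\log^3d$. We also do not treat the results of [Z] on Haar measures and Fourier transforms.

### 1.3. Earlier quantitative work and method

When $A$ is the image of a symmetric convex body in $\mathbb R^n/\Lambda$, separation is Banaszczyk's transference theorem [Ba], with constant $O(n\log n)$. The related flatness constant was recently reduced to $O(n\sqrt{\log n})$ by Letwin, Reis and Rothvoss [LRR]. We do not improve these convex cases. We obtain a nearly linear bound with no assumption of convexity or of ambient dimension.

For general sets, the Fourier arguments of Green–Ruzsa [GR] and Sanders [S1] can be made to give separation with a constant quadratic in $d$, up to logarithms. One factor of $d$ is spent on finding an almost invariant set, and another on taking convolution powers. I know of no earlier subquadratic bound.

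For fixed $d$, large sumsets are known to be comparable to coset progressions [TV], and their scaling limits are flat normed groups [BFT, TT]. Raghavan's nearly polynomial Freiman–Ruzsa theorem [Ra] covers a set of small doubling by translates of a convex progression. The new features of Theorem 2 are the multiplicative constant $1$ together with an additive error nearly linear in $d$.

Section 3 is a standard Bogolyubov–Chang argument, following [Ch, GR, S1, S2]. The new step is in Section 4. There we adjoin elements of $A$ as coordinates of a lattice for as long as its least sublattice determinant keeps doubling. When this stops, all of $A$ lifts to a Euclidean unit ball. The reverse Minkowski theorem [RS] then lets us round real combinations of elements of $A$ to integer ones at nearly linear cost. The use of determinant-minimising sublattices comes from the canonical filtration of Harder–Narasimhan, Stuhler and Grayson (see [Gr]).

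## 2. Tools

We use the following three published results. One more, needed only for Corollary 3(c), is stated in Section 7.

* **Steinitz lemma** [GS]. In a normed space of dimension at most $n$, any finite family of vectors of norm at most $1$ with sum zero can be ordered so that all partial sums have norm at most $n$.
* **Banaszczyk's theorem** [Ba]. Let $\Lambda$ be a full-rank lattice in a normed space $X$ of dimension at most $n$. If $\operatorname{dist}_X(u,\Lambda)>1$, there is a nonzero $\theta$ in the dual lattice $\Lambda^*$ with $\|\theta\|_{X^*}\le\kappa_n\|\theta(u)\|$. Here $\kappa_n=Cn(1+\log n)$.
* **Reverse Minkowski theorem** [RS, Theorem 1.2]. Suppose every sublattice of a Euclidean lattice $\mathcal L$ of rank at most $n$ has determinant at least $1$. Then $\sum_{v\in\mathcal L}e^{-\pi t^2\|v\|_2^2}\le3/2$, where $t=10(\log n+2)$.

We also use an elementary observation. If $\|s\|>0$ and $j$ is the least positive integer with $j\|s\|\ge1/3$, then $j\|s\|\le2/3$. Hence
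$$\|js\|\ge1/3\quad\text{and}\quad j\le1/\|s\|.\tag{1}$$

**Lemma 4.** *Let $\Lambda$ be a discrete subgroup of a normed space $X$ of dimension at most $n$, and suppose $\operatorname{dist}_X(u,\Lambda)>\rho>0$. Then there is $\theta\in X^*$ with $\theta(\Lambda)\subseteq\mathbb Z$, $\|\theta(u)\|\ge1/3$ and $\|\theta\|_{X^*}\le\kappa_n/\rho$.*

*Proof.* Adjoin to $\Lambda$ a large multiple of a basis of a complement of its span. This gives a full-rank lattice with no new points in any prescribed bounded set. Apply Banaszczyk's theorem after rescaling, and then use (1). ∎

**Lemma 5.** *Under the hypothesis of the reverse Minkowski theorem, every point of $\operatorname{span}\mathcal L$ is within Euclidean distance $t\sqrt n$ of $\mathcal L^*$.*

*Proof.* Let $k$ be the rank of $\mathcal L$. Let $y\in\operatorname{span}\mathcal L$ have distance $h$ from $\mathcal L^*$, and put $S(s)=\sum_{v\in\mathcal L^*}e^{-\pi\|v-y\|_2^2/s^2}$. Poisson summation and the reverse Minkowski theorem give
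$$S(t)\ge\tfrac12t^k\det\mathcal L,\qquad S(2t)\le\tfrac32(2t)^k\det\mathcal L.$$
Comparing terms gives $S(t)\le e^{-3\pi h^2/(4t^2)}S(2t)$. So $3\pi h^2/(4t^2)\le\log(3\cdot2^n)$, and $h\le t\sqrt n$. ∎

Determinants of lattices are taken in their spans, with $\det\{0\}=1$. Among the sublattices of a given rank the least determinant is attained, since these determinants are lengths of vectors in an exterior power of the lattice.

A sublattice $\mathcal N\subseteq\mathcal L$ with span $W$ is *primitive* if $\mathcal N=\mathcal L\cap W$. In that case the orthogonal projection $\mathcal Q$ of $\mathcal L$ to $W^\perp$ is a lattice, and
$$\det\mathcal L=\det\mathcal N\det\mathcal Q,\qquad\mathcal Q^*=\mathcal L^*\cap W^\perp.$$
Moreover, every sublattice $\mathcal S\subseteq\mathcal L$ satisfies
$$\det(\mathcal S\cap\mathcal N)\det(\mathcal S+\mathcal N)\le\det\mathcal S\det\mathcal N.\tag{2}$$
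Indeed, $\det\mathcal S/\det(\mathcal S\cap\mathcal N)$ is the determinant of the projection of $\mathcal S$ orthogonally to $\mathcal S\cap\mathcal N$. Likewise, $\det(\mathcal S+\mathcal N)/\det\mathcal N$ is the determinant of its projection to $W^\perp$. The second lattice is an orthogonal projection of the first and has the same rank, so its determinant is no larger.

**Lemma 6.** *Let $A$ be a compact symmetric neighbourhood of $0$.*

*(i) If $A$ is covered by at most $q$ translates of a set $B$ with $B+B\subseteq A$, then $A$ has growth $2q$.*

*(ii) If $|4pA|<2^p|A|$ for an integer $p\ge1$, then $A$ has growth $3p$.*

*Proof.* (i) Let $A\subseteq S+B$, where $S$ has at most $q$ elements. Then $2A\subseteq2S+A$, so $kA\subseteq(2k-2)S+A$. The set $(2k-2)S$ has at most $(2k-1)^q\le k^{2q}$ elements.

(ii) This is Chang's covering argument [Ch]. Take a longest list $b_1,\dots,b_j\in3A$ such that the translates $A+\sum\epsilon_ib_i$, for $\epsilon\in\{0,1\}^j$, are pairwise disjoint. A list of length $p$ would give $|(3p+1)A|\ge2^p|A|$, so $j<p$. By maximality, $3A\subseteq2A+P$, where $P=\sum_i\{0,\pm b_i\}$. For $k\ge2$ it follows that $kA\subseteq2A+(k-2)P$. Hence $|kA|\le(2k)^p2^p|A|\le k^{3p}|A|$. ∎

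## 3. A few characters detect short elements

**Lemma 7.** *Let $A$ have growth $d$, and let $M\ge1$ be an integer. There are an integer $\ell\le Cd\log d$ and characters $\chi_1,\dots,\chi_r$, with $2\le r\le Cd\log(dM)$, such that*
$$x\in MA\ \text{ and }\ \max_j\|\chi_j(x)\|\le\frac1{12r}\quad\Longrightarrow\quad x\in2\ell A.$$

*Proof.* Normalise $|A|=1$. Let $F=\widehat{1_A}$, which is real, and let $\Gamma=\{\gamma:|F(\gamma)|\ge1/2\}$.

*Step 1: $\operatorname{Bohr}_{1/6}(\Gamma)\subseteq2\ell A$.* Choose $\ell\le Cd\log d$ with $4^{\ell-1}>3\ell^d$. The function $f=1_A^{*2\ell}$ is continuous and vanishes outside $2\ell A$. By Plancherel and Cauchy–Schwarz,
$$\int F^{2\ell}=\int\big(1_A^{*\ell}\big)^2\ge\frac1{|\ell A|}\ge\ell^{-d},\qquad\int_{\Gamma^c}F^{2\ell}\le4^{1-\ell}\int F^2=4^{1-\ell}.$$
For $x\in\operatorname{Bohr}_{1/6}(\Gamma)$, Fourier inversion therefore gives
$$f(x)=\int F(\gamma)^{2\ell}\cos(2\pi\gamma(x))\,d\gamma\ge\tfrac12\ell^{-d}-\tfrac32\,4^{1-\ell}>0.$$

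*Step 2: an almost invariant measure.* For $J=\lceil Cd\log(dM)\rceil$ we have $(6/5)^J>(1+JM)^d$. So some $k\in\{1,1+M,\dots,1+(J-1)M\}$ satisfies $|(k+M)A|\le\frac65|kA|$. Let $\nu$ be normalised Haar measure on $kA$. For $x\in MA$, the symmetric difference of $kA$ and $kA+x$ has measure at most $\frac25|kA|$. Hence
$$|1-e^{2\pi i\gamma(x)}|\,|\widehat\nu(\gamma)|\le2/5.$$
Put $\Omega=\operatorname{Bohr}_{1/12}(MA)$. Since $2\sin(\pi/12)>1/2$, we obtain $|\widehat\nu(\gamma)|\le4/5$ for all $\gamma\notin\Omega$.

*Step 3: a Riesz product.* Suppose $\chi_1,\dots,\chi_q\in\Gamma$ are such that $\sum\epsilon_j\chi_j\notin\Omega$ for every nonzero $\epsilon\in\{0,\pm1\}^q$. Put
$$P(x)=\prod_{j=1}^q\Big(1+\tfrac14\operatorname{sgn}F(\chi_j)\cos(2\pi\chi_j(x))\Big)>0.$$
Expanding the product writes $P-1$ as a combination of characters outside $\Omega$, with coefficients of total absolute value at most $(5/4)^q$. By Step 2, $P*\nu^{*q}\le2$ everywhere. The measure $\nu^{*q}$ is supported on $qkA$, so integrating over $(qk+1)A$ gives
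$$\int_AP\le2(qk+1)^d.$$
On the other hand, $\log(1+u)\ge u-u^2$ for $|u|\le1/4$. Jensen's inequality gives $\log\int_AP\ge q(\frac18-\frac1{16})$. Thus $e^{q/16}\le2(qk+1)^d$, which implies $q\le Cd\log(dM)$.

Take such a list of maximal length. Then $\Gamma\subseteq\Omega+\sum_j\{0,\pm\chi_j\}$. Append trivial characters if necessary to reach length $r\ge2$. If $x$ satisfies the hypothesis of the lemma, then $\|\gamma(x)\|\le\frac1{12}+\frac1{12}$ for every $\gamma\in\Gamma$, and Step 1 applies. ∎

## 4. Lifting the generators to a Euclidean ball

The next proposition needs no growth hypothesis.

**Proposition 8.** *Let $A\subseteq G$ be symmetric with $0\in A$. Let $\chi_1,\dots,\chi_r$ be characters, with $r\ge1$, and let $R\ge2$. Put*
$$n=\lfloor r(1+\log_2R)\rfloor,\qquad t=10(\log n+2).$$
*There are a Euclidean space $W$ of dimension at most $n$, a full-rank lattice $\mathcal N\subseteq W$, and a continuous homomorphism $\Phi:G\to W/\mathcal N^*$ with the following properties.*

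*(i) For each $a\in A$, the coset $\Phi(a)$ has a representative of length at most $1$.*

*(ii) If $\Phi(x)$ has a representative of length at most $\sqrt n$, then there is $y\in\langle A\rangle$ with*
$$w(y)\le6tn,\qquad\max_j\|\chi_j(x-y)\|\le3t\sqrt n/R.$$

*Proof.* For a list $a_1,\dots,a_s\in A$, define
$$\mathcal L(a_1,\dots,a_s)=\Big\{\big(k/R,\,2\theta_1,\dots,2\theta_s\big):\ k\in\mathbb Z^r,\ \theta_i\in\mathbb R,\ \theta_i\equiv\sum_jk_j\chi_j(a_i)\pmod1\Big\}.$$
This is a full-rank lattice in $\mathbb R^{r+s}$. If $\theta_{ji}$ is a real lift of $\chi_j(a_i)$, it has the basis
$$(0,2e_i)\quad(i\le s),\qquad(e_j/R,\,2\theta_{j1},\dots,2\theta_{js})\quad(j\le r).\tag{3}$$
For a lattice vector $v=(k/R,\dots)$, put $\gamma_v=\sum_jk_j\chi_j$. The map $v\mapsto\gamma_v$ is additive.

*Choice of the list.* Let $\Delta(a_1,\dots,a_s)$ be the least determinant of a sublattice of $\mathcal L(a_1,\dots,a_s)$, of any rank. It equals $R^{-r}$ for the empty list, and it is always at most $\det\{0\}=1$. We can therefore choose a longest list with
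$$\Delta(a_1,\dots,a_s)\ge2^sR^{-r},$$
and this list has $r+s\le n$. Write $\mathcal L$ and $\Delta$ for its lattice and its least determinant. By maximality,
$$\Delta(a_1,\dots,a_s,a)<2\Delta\qquad(a\in A).$$

*Each element of $A$ has a short representative on some sublattice.* Fix $a\in A$, and take a sublattice $\mathcal S\subseteq\mathcal L(a_1,\dots,a_s,a)$ with $\det\mathcal S<2\Delta$. Deleting the last coordinate maps $\mathcal L(a_1,\dots,a_s,a)$ onto $\mathcal L$, with kernel $\{0\}\times2\mathbb Z$. Let $\mathcal S_a\subseteq\mathcal L$ be the image of $\mathcal S$.

If $\mathcal S$ met the kernel nontrivially, we would have $\det\mathcal S\ge2\det\mathcal S_a\ge2\Delta$. So $\mathcal S$ is a graph over $\mathcal S_a$:
$$\mathcal S=\{(v,2\langle b_a,v\rangle):v\in\mathcal S_a\}\quad\text{for some }b_a\in\operatorname{span}\mathcal S_a.$$
Its determinant is $\det\mathcal S_a\cdot(1+4\|b_a\|_2^2)^{1/2}$. Since $\det\mathcal S_a\ge\Delta$, we conclude that
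$$\|b_a\|_2<1,\qquad\det\mathcal S_a<2\Delta,\qquad\langle b_a,v\rangle\equiv\gamma_v(a)\pmod1\quad(v\in\mathcal S_a).\tag{4}$$

*One sublattice works for all of $A$.* Choose a sublattice $\mathcal N\subseteq\mathcal L$ minimising $2^{\operatorname{rank}\mathcal N}\det\mathcal N$. It is primitive. By (2), (4) and the bound $\det(\mathcal S_a+\mathcal N)\ge\Delta$,
$$\det(\mathcal S_a\cap\mathcal N)<2\det\mathcal N.$$
If $\mathcal S_a\cap\mathcal N$ had smaller rank than $\mathcal N$, this would contradict the choice of $\mathcal N$. So it has the same rank, and its index in $\mathcal N$ is less than $2$. Thus $\mathcal N\subseteq\mathcal S_a$ for every $a\in A$.

Put $W=\operatorname{span}\mathcal N$, and define $\Phi(x)\in W/\mathcal N^*$ by
$$\langle\Phi(x),v\rangle\equiv\gamma_v(x)\pmod1\qquad(v\in\mathcal N).$$
This is a continuous homomorphism. By (4), the orthogonal projection of $b_a$ to $W$ represents $\Phi(a)$. This proves (i).

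*Rounding.* Let $\mathcal Q$ be the projection of $\mathcal L$ to $W^\perp$. The preimage in $\mathcal L$ of a sublattice $\mathcal Q'\subseteq\mathcal Q$ has rank $\operatorname{rank}\mathcal N+\operatorname{rank}\mathcal Q'$ and determinant $\det\mathcal N\det\mathcal Q'$. The choice of $\mathcal N$ therefore gives $2^{\operatorname{rank}\mathcal Q'}\det\mathcal Q'\ge1$. Lemma 5 applies to the dilate of $\mathcal Q$ by $2$. It shows that every point of $W^\perp$ is within $2t\sqrt n$ of $\mathcal Q^*=\mathcal L^*\cap W^\perp$.

Let $u\in W$ represent $\Phi(x)$, with $\|u\|_2\le\sqrt n$. A basis of $\mathcal N$ extends to a basis of $\mathcal L$. So there is $\xi\in u+W^\perp$ with
$$\langle\xi,v\rangle\equiv\gamma_v(x)\pmod1\qquad(v\in\mathcal L).\tag{5}$$
After subtracting an element of $\mathcal L^*\cap W^\perp$, we may assume $\|\xi\|_2\le(1+2t)\sqrt n\le3t\sqrt n$.

Write $\xi=(\zeta_1,\dots,\zeta_r,p_1/2,\dots,p_s/2)$. Applying (5) to the basis (3) gives $p_i\in\mathbb Z$ and
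$$\chi_j(x)\equiv\zeta_j/R+\sum_ip_i\chi_j(a_i)\pmod1.$$
Take $y=\sum_ip_ia_i$. Then $w(y)\le\sum|p_i|\le2\sqrt s\,\|\xi\|_2\le6tn$, and $\|\chi_j(x-y)\|\le|\zeta_j|/R\le3t\sqrt n/R$. ∎

## 5. Proof of Theorem 2

**Parameters.** Apply Lemma 7 with $M=\lceil C_0d^2\rceil$. Apply Proposition 8 to the resulting characters with $R=C_1r^2$. Since $rt\sqrt n\le CR^{3/4}\log^{3/2}R$, a large absolute constant $C_1$ ensures that
$$3t\sqrt n/R\le1/(12r).$$
We then have $n\le Cd\log^2(C_0d)$ and
$$E:=5n+6tn+2\ell\le Cd\log^3(C_0d),$$
with $C$ independent of $C_0$. Fix the absolute constant $C_0$ so large that $2E+1\le M$.

**The model.** For $a\in A$, let $u_a\in W$ be a shortest representative of $\Phi(a)$, so that $\|u_a\|_2\le1$. Let $X$ be the span of the $u_a$, and define
$$\|u\|_X=\inf\Big\{\sum_i|c_i|:\ u=\sum_ic_iu_{a_i},\ c_i\in\mathbb R,\ a_i\in A\Big\}.$$
This is a norm, because it dominates $\|u\|_2$. By Carathéodory's argument, linear dependencies can be eliminated from a representation without increasing $\sum|c_i|$. So representations with at most $n$ terms suffice.

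Let $\mathbb Z^{(A)}$ be the free abelian group with basis $\{[a]:a\in A\}$. Define homomorphisms $\sigma:\mathbb Z^{(A)}\to\langle A\rangle$ and $\varphi:\mathbb Z^{(A)}\to X$ by $\sigma[a]=a$ and $\varphi[a]=u_a$. Then $\varphi(z)$ represents $\Phi(\sigma z)$. Hence $\Lambda:=\varphi(\ker\sigma)$ lies in $\mathcal N^*$ and is discrete. Define
$$\pi(\sigma z)=\varphi(z)+\Lambda.$$

Since $\|u_a\|_X\le1$, we have $\|\pi(x)\|_{X/\Lambda}\le w(x)$. The set $A$ is a neighbourhood of $0$, and $u_a\to0$ as $a\to0$ by continuity of $\Phi$. So $\pi$ is continuous. It remains to bound $w$ from above.

**Claim 1.** *If $\|\varphi(z)\|_X<4n$ and $w(\sigma z)\le E+1$, then $w(\sigma z)\le E$.*

Write $\varphi(z)=\sum_{i\le n}c_iu_{a_i}$ with $\sum|c_i|<4n$. Round each $c_i$ independently to an adjacent integer $k_i$ with mean $c_i$. The expectation of $\|\sum(c_i-k_i)u_{a_i}\|_2^2$ is at most $n/4$. Fix an outcome for which this quantity is at most $n/4$, and put $y_1=\sum k_ia_i$.

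Then $w(y_1)\le5n$, and $\Phi(\sigma z-y_1)$ has a representative of length at most $\sqrt n$. Proposition 8(ii) gives $y_2$ with $w(y_2)\le6tn$ such that $x'=\sigma z-y_1-y_2$ satisfies $\|\chi_j(x')\|\le1/(12r)$ for all $j$. Also $w(x')\le2E+1\le M$. Lemma 7 now gives $w(x')\le2\ell$. Hence $w(\sigma z)\le5n+6tn+2\ell=E$.

**Claim 2.** *If $\|\varphi(z)\|_X\le n$, then $w(\sigma z)\le E$.*

We may assume $z\ne0$. Write $z=z_1+\dots+z_p$, with each $z_i$ of the form $\pm[a]$. The vectors $\varphi(z_i)-\varphi(z)/p$ have norm at most $2$ and sum to zero. By the Steinitz lemma we can reorder the $z_i$ so that
$$\|\varphi(z_1+\dots+z_k)\|_X\le2n+n<4n\qquad(k\le p).$$
Adding one $z_i$ increases the word length by at most $1$. So Claim 1 shows, by induction on $k$, that $w(\sigma(z_1+\dots+z_k))\le E$ for all $k\le p$.

**Conclusion.** Let $x\in\langle A\rangle$ and $\tau>\|\pi(x)\|_{X/\Lambda}$. By the definition of $\Lambda$, there is $z$ with $\sigma z=x$ and $\|\varphi(z)\|_X<\tau$. Write $\varphi(z)=\sum_{i\le n}c_iu_{a_i}$ with $\sum|c_i|<\tau$. Round each $c_i$ towards zero to an integer $k_i$, and put $z'=\sum k_i[a_i]$. Then $w(\sigma z')\le\tau$ and $\|\varphi(z-z')\|_X\le n$. Claim 2 gives $w(x)\le\tau+E$. Letting $\tau$ decrease to $\|\pi(x)\|_{X/\Lambda}$ proves the theorem. ∎

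*Remark.* By the recent preprint [LRR, Theorem 1.2], the conclusion of Lemma 5 holds with $2$ in place of $t$. The same proof then gives additive error $O(d\log^2d)$ in Theorem 2. We do not use this below.

## 6. Proof of the upper bounds in Theorem 1

In this section, $E\le Cd\log^3d$ denotes a bound for the additive error in Theorem 2, valid for all sets of growth $d+4$. Likewise, $\kappa\le Cd\log^3d$ denotes a bound for Banaszczyk's constant in the corresponding dimensions. We take $E,\kappa\ge1$. Recall that every character of the open subgroup $\langle A\rangle$ extends to $G$.

### (a) Separation

If $x\notin\langle A\rangle$, take a character of $G/\langle A\rangle$ that is nontrivial at $x$, and apply (1). If $m<2E$, we may assume $L/m\ge1/2$. It then suffices to apply (1) to any character that is nontrivial at $x$.

In the remaining case, Theorem 2 gives $\|\pi(x)\|_{X/\Lambda}>m-E\ge m/2$. Lemma 4 gives a functional $\theta$, integral on $\Lambda$ and of norm at most $2\kappa/m$, such that $\gamma=\theta\circ\pi$ satisfies $\|\gamma(x)\|\ge1/3$. Since $\|\pi(a)\|_{X/\Lambda}\le1$ for $a\in A$, we have $\sup_A\|\gamma\|\le2\kappa/m$. ∎

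### (b) Approximation

Put $\rho=1/(70\eta)$. We may assume $\rho\ge E$, since otherwise $L\eta\ge1/2$ for $L\ge35E$. In $G\times\mathbb T$ consider the thickened graph
$$\widetilde A=\{\pm(a,g(a)):a\in A\}+\big(\{0\}\times[-2\eta,2\eta]\big).$$
It is compact and symmetric. It is a neighbourhood of $0$, because $g$ is continuous and $\|g(0)\|\le\eta$. It generates $\langle A\rangle\times\mathbb T$.

Since $\|g(a)+g(-a)\|\le2\eta$, every $(a,s)\in\widetilde A$ has $\|s-g(a)\|\le4\eta$. The hypothesis on $g$ therefore gives
$$(0,s)\in k\widetilde A\quad\Longrightarrow\quad\|s\|\le5k\eta.\tag{6}$$
Two points in a fibre of $k\widetilde A$ over $G$ differ by an element of $2k\widetilde A$. So each fibre has measure at most $20k\eta$. As $|\widetilde A|\ge4\eta|A|$, we get $|k\widetilde A|\le5k^{d+1}|\widetilde A|\le k^{d+4}|\widetilde A|$ for $k\ge2$. Thus $\widetilde A$ has growth $d+4$.

Let $\pi:\langle A\rangle\times\mathbb T\to X/\Lambda$ be its flat model. By continuity, $\pi(0,s)=s\lambda_0+\Lambda$ for some $\lambda_0\in\Lambda$. By Theorem 2 and (6), for real $s$,
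$$\operatorname{dist}_X(s\lambda_0,\Lambda)\le\rho\quad\Longrightarrow\quad\|s\|\le5(\rho+E)\eta\le1/7.\tag{7}$$
This condition involves only lattice points within $\rho$ of the segment $[0,\lambda_0]$. As in Lemma 4, we may enlarge $\Lambda$ to a full-rank lattice while keeping (7). We compose $\pi$ with the resulting quotient map, and still have $\|\pi\|_{X/\Lambda}\le1$ on $\widetilde A$.

By (7), $\|\lambda_0\|_X\ge7\rho$. Also $\lambda_0$ is primitive: if $\lambda_0/j\in\Lambda$ with $j\ge2$, then $s=\lfloor j/2\rfloor/j$ violates (7). So we can choose
$$\theta_0\in\Lambda^*,\quad\theta_1\in X^*,\qquad\text{with}\qquad\theta_0(\lambda_0)=\theta_1(\lambda_0)=1,\quad\|\theta_1\|_{X^*}\le1/(7\rho).$$

Let $Y=\{\theta\in X^*:\theta(\lambda_0)=0\}$. Its dual space is $X/\mathbb R\lambda_0$ with the quotient norm. The lattice dual to $\Lambda^*\cap Y$ is the image of $\Lambda$. We claim that
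$$\operatorname{dist}_{X^*}(\theta_1-\theta_0,\ \Lambda^*\cap Y)\le\kappa/\rho.$$
Otherwise Lemma 4, applied in $Y$, gives $\lambda=s\lambda_0+y\in\Lambda$ with $\|y\|_X\le\rho$ and $\|(\theta_1-\theta_0)(\lambda)\|\ge1/3$. But $\theta_0(\lambda)\in\mathbb Z$, and (7) gives
$$\|\theta_1(\lambda)\|\le\|s\|+|\theta_1(y)|\le2/7<1/3.$$
This contradiction proves the claim.

Hence there is $\theta\in\Lambda^*$ with $\theta(\lambda_0)=1$ and $\|\theta\|_{X^*}\le(\kappa+1)/\rho$. The character $\theta\circ\pi$ has the form $(x,s)\mapsto s-\gamma(x)$ for a character $\gamma$ of $\langle A\rangle$. Evaluating it at $(a,g(a))\in\widetilde A$ gives $\|g(a)-\gamma(a)\|\le70(\kappa+1)\eta$. ∎

### (c) Stability

We correct $g$ by a truncated form of Hyers's doubling procedure, and then apply (b).

For $x,y,x+y\in mA$, let $\omega(x,y)\in[-\delta,\delta]$ be the real lift of $g(x+y)-g(x)-g(y)$. It is continuous and symmetric. If $w(x)+w(y)+w(z)\le m$, then
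$$\omega(x,y)+\omega(x+y,z)=\omega(y,z)+\omega(x,y+z),$$
because the two sides differ by an integer of absolute value at most $4\delta<1$. Apply this to the triples $(2x,y,y)$, $(x,x,y)$ and $(x+y,x,y)$. For $2(w(x)+w(y))\le m$ we obtain
$$\omega(x+y,x+y)-\omega(x,x)-\omega(y,y)=\omega(2x,2y)-2\omega(x,y).\tag{8}$$

For $2^jw(x)\le m$, define
$$g_j(x)=g(x)+\sum_{i=0}^{j-1}2^{-i-1}\omega(2^ix,2^ix)\pmod1.$$
By (8) and telescoping, $g_j(x+y)-g_j(x)-g_j(y)\equiv2^{-j}\omega(2^jx,2^jy)$ whenever $2^j(w(x)+w(y))\le m$. In that range,
$$\|g_j(x+y)-g_j(x)-g_j(y)\|\le2^{-j}\delta.\tag{9}$$
In particular $\|g_j(0)\|\le2^{-j}\delta$. Also $\|g_{j+1}-g_j\|\le2^{-j-1}\delta$ wherever both are defined.

Let $J=\lfloor\log_2m\rfloor$, and let $h$ be the restriction of $g_J$ to $A$. It is continuous, and $\sup_A\|h-g\|\le\delta$. We claim that for $0\le i\le J$, $1\le k\le2^i$ and $a_1,\dots,a_k\in A$,
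$$\Big\|g_{J-i}(a_1+\dots+a_k)-\sum_{l=1}^kh(a_l)\Big\|\le2i\,2^{i-J}\delta.\tag{10}$$

This is trivial for $i=0$. For $i\ge1$, split the list into at most two nonempty blocks of length at most $2^{i-1}$. There are three sources of error:

* The induction hypothesis contributes at most $2(i-1)2^{i-J}\delta$ in total.
* Replacing $g_{J-i+1}$ by $g_{J-i}$ at the block sums contributes at most $2^{i-J}\delta$.
* Joining the blocks contributes at most $2^{i-J}\delta$, by (9).

Adding these proves (10).

Now suppose $a_1+\dots+a_k=0$. If $k\le2^J$, apply (10) with $k\le2^i<2k$, together with the bound on $g_{J-i}(0)$. This gives $\|\sum h(a_l)\|\le k(4J+2)2^{-J}\delta$. If $k>2^J$, then trivially $\|\sum h(a_l)\|\le k2^{-J}$. So $h$ satisfies the hypothesis of (b) with
$$\eta=2^{-J}\big(1+(4J+2)\delta\big)\le C(1+\delta\log m)/m.$$
Part (b) now proves (c), after enlarging the constant in $L$. ∎

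## 7. Proof of the upper bounds in Corollary 3

**(a)** By Lemma 6(i), $A_0$ has growth $2q_1$. All maps on a finite group are continuous. So Theorem 1(c) gives a character within
$$\delta+Cq_1\log^3(3q_1)\frac{1+\log m}{m}$$
of $g$ on $A_0$. This is at most $\varepsilon$ when $m\ge CQ\log Q$.

**A criterion for (b) and (c).** Let $A$ be a finite symmetric set with $0\in A$ and $mA\subseteq A_0$. Put $D=2+\log_2(|A_0|/|A|)$. Then
$$m\ge C\alpha^{-1}D\log^3D\quad\Longrightarrow\quad\operatorname{Bohr}_\beta(\operatorname{Bohr}_\alpha(A))\subseteq A_0.\tag{11}$$
Indeed, $p=\lfloor D\rfloor$ satisfies $4p\le m$, so $|4pA|\le|A_0|<2^p|A|$. By Lemma 6(ii), $A$ has growth $3p$. For $x\notin A_0$, Theorem 1(a) then gives $\gamma\in\operatorname{Bohr}_\alpha(A)$ with $\|\gamma(x)\|\ge1/3>\beta$.

**(b)** Apply (11) with $A=A_n$ and $m=2^n$. Here $D\le2+n\log_2q$. The hypothesis of (11) holds for the least $n$ with $2^n\ge C_\alpha\log q\,(\log\log q)^4$, provided $C_\alpha$ is large enough.

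**(c)** We use Sanders's theorem [S2, Theorem 1.1]. Let $S$ be a finite nonempty subset of an abelian group with $|S+S|\le K|S|$, where $K\ge16$. Then $2S-2S$ contains a coset progression
$$P=H+\Big\{\sum_{i=1}^rk_ix_i:\ |k_i|\le N_i\Big\},$$
with $H$ a subgroup, $r\le C\log^6K$, and $|P|\ge\exp(-C\log^6K\log\log K)\,|S|$.

Take $n\ge3$, $S=A_3$ and $K=16q_1q_2q_3$. Then $|A_0|\le K|S|$ and $P\subseteq4A_3\subseteq A_1$. Put $m=2^{n-1}$, and let $P'$ be obtained from $P$ by replacing each $N_i$ with $\lfloor N_i/m\rfloor$. Then $mP'\subseteq P$, and $P$ is covered by $(2m)^r$ translates of $P'$.

The set $A=A_n\cup P'$ therefore satisfies
$$mA\subseteq A_1+A_1\subseteq A_0,\qquad D\le C(n+\log\log K)\log^6K.$$
The hypothesis of (11) holds once $2^n\ge C_\alpha\log^7K$. Since $A_n\subseteq A$, we conclude that
$$\operatorname{Bohr}_\beta(\operatorname{Bohr}_\alpha(A_n))\subseteq\operatorname{Bohr}_\beta(\operatorname{Bohr}_\alpha(A))\subseteq A_0.\qquad∎$$

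## 8. Lower bounds

**Theorem 1.** Let $A=\{0,e_1,\dots,e_N\}$, either in $\mathbb F_2^N$ or in its quotient by $\mathbf 1=(1,\dots,1)$. In both cases $|kA|\le\min\{(N+1)^k,2^N\}$. Use the first bound for $2\le k<\sqrt N$ and the second for $k\ge\sqrt N$. This shows that, for large $N$, the set $A$ has growth $d=2N/\log_2N$. Thus $N\ge cd\log d$. All characters of these groups take values in $\{0,1/2\}$.

In $\mathbb F_2^N$ we have $\mathbf 1\notin(N-1)A$, and every nontrivial character has $\sup_A\|\gamma\|=1/2$. So part (a) requires $L\ge(N-1)/2$.

In the quotient, put $m=\lfloor(N-1)/3\rfloor$. Each $x\in mA$ has a unique representative of Hamming weight at most $m$. Let $g(x)$ be half its first coordinate. Since $3m<N$, the map $g$ is a $0$-homomorphism. We have $\sum_ig(e_i)=1/2$, whereas $\sum_i\gamma(e_i)=0$ for every character $\gamma$. Hence $\sup_A\|g-\gamma\|=1/2$ for every $\gamma$, and part (c) requires $L\ge m/2$.

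A relation among elements of $A$ whose $g$-sum is nonzero must use every $e_i$. So $g|_A$ satisfies the hypothesis of (b) with $\eta=1/(2N)$, and part (b) requires $L\ge N$.

**Corollary 3(b).** Suppose $2^{n+1}\le\log q$. Put $N=2^n+1$, and let $A_j$ be the Hamming ball of radius $2^{n-j}$ in $\mathbb F_2^N$. The group has at most $q$ elements, so this is a chain of the required type. Here $\operatorname{Bohr}_\alpha(A_n)=\{0\}$, while $\mathbf 1\notin A_0$. So (Z2) fails for this $n$.

**Corollary 3(a).** Let $m\ge N\ge1$. The number $V$ of vectors $z\in\mathbb Z^N$ with $\sum|z_i|\le3m$ satisfies
$$3m<V\le2^N\binom{3m+N}{N}\le(8em/N)^N.$$
Choose a prime $p$ with $V<p\le2V\le(44m/N)^N$. By a union bound over random choices, there are $b_1,\dots,b_N\in\mathbb Z/p\mathbb Z$ such that $\sum z_ib_i\ne0$ for every nonzero such $z$.

Put $A=\{0,\pm b_1,\dots,\pm b_N\}$. For each $\theta\in\mathbb T^N$, the formula
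$$g_\theta\Big(\sum z_ib_i\Big)=\sum z_i\theta_i\qquad\Big(\sum|z_i|\le m\Big)$$
defines a $0$-homomorphism on $mA$. There are only $p$ characters, and $p$ cubes of side $N/(50m)$ have total measure less than $1$ in $\mathbb T^N$. So for some $\theta$,
$$\sup_A\|g_\theta-\gamma\|>\frac{N}{100m}\qquad\text{for every character }\gamma.$$
Since $A$ has growth $3N$, an error of order $d/m$ is unavoidable in Theorem 1(c), for arbitrarily large $m$.

Finally, take $N=\lfloor(q_1-1)/2\rfloor$ and $m=\lfloor N/(100\varepsilon)\rfloor\ge N$, with $A_0=A$ and $A_j=\{0\}$ for $j\ge1$. Then (Z1) fails for this $m$, whatever $n$ and $\delta$ are. By restricting $g_\theta$, it also fails for every smaller $m$. So every admissible $m$ is at least $cq_1/\varepsilon$. ∎
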